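\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\ft{\mathfrak t}

\begin{document}

\title{Symplectic orbifolds as reduced spaces of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reducing a closed Hamiltonian manifold at a regular value produces a closed
symplectic orbifold.

We prove that every closed symplectic orbifold arises in this way, and we
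determine which groups can be used. More generally, the germ of a Hamiltonian
manifold along a compact zero level always extends to a closed Hamiltonian
manifold. For a toric orbifold, the smallest torus that can be used is read off
from the labelled polytope.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is the following converse to the Marsden--Weinstein theorem.

\medskip
\noindent{\bf Theorem }
{\em Every closed symplectic orbifold is a regular reduced space of a closed
Hamiltonian manifold.}
\medskip

The argument applies equally well to singular reduced spaces and in the presence
of a second group action, so we set it up in that generality.

Lerman and Tolman \cite{LT}, following Delzant, obtained every symplectic toric
orbifold by reducing a vector space. It is well known that an arbitrary
symplectic orbifold is a reduced space of a {\em noncompact} manifold: one
thickens the frame bundle by minimal coupling \cite{St}. Symplectic cutting
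\cite{L,W,Me} makes this manifold compact, but it also creates new orbifold
singularities. We want a space that is both compact and smooth, since this is
the setting of most theorems on Hamiltonian actions. For the algebraic
counterpart, concerning projective Deligne--Mumford stacks, see Kresch
\cite{Kr}.

Compactifying the fibers of the frame bundle cannot work. A finite cyclic
subgroup of a compact connected group lies in a torus, and so it fixes a point
of every closed Hamiltonian fiber. Nor can we always use a torus, as in the toric
case, even when the structure groups are cyclic.

\begin{example}\label{ex}
Let $V$ be the two dimensional irreducible representation of the symmetric group
$S_3$. Let $S_3$ act on $\R^2/\Z^2$ through the sign, by translation by
$(\frac12,0)$, and set
$$M=\bigl(\mathbb P(V\oplus\C)\times\R^2/\Z^2\bigr)/S_3 .$$
Every structure group of $M$ is trivial or equal to $A_3=\Z/3\Z$. The torus
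$\{[0:1]\}\times\R^2/\Z^2$ is fixed by $A_3$. Over this torus, $A_3$ acts on any
$S_3$ equivariant line bundle through a single character. That character is
invariant under conjugation by $S_3$, and hence is trivial. By
lemma~\ref{torus} below, $M$ is not a regular reduced space of any torus action
on a manifold.
\end{example}

We now fix some terminology. {\em Closed} means compact and without boundary.
Throughout, $K$ is a compact connected Lie group and $G$ is a compact Lie group.
An {\em isomorphism} of Hamiltonian spaces is an equivariant symplectomorphism
that intertwines the moment maps. A {\em regular reduction} of a Hamiltonian $K$
manifold is the symplectic orbifold $\Phi^{-1}(0)/K$, where $0$ is a regular
value of the moment map $\Phi$.

A {\em $K$ presentation} of an orbifold $M$ is a principal $K$ bundle $P\to M$
whose total space is a manifold. Thus $K$ acts on $P$ with finite stabilizers,
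and $P/K=M$. This notion does not involve a symplectic form.

Here is the precise form of the theorem above.

\begin{theorem}\label{main}
Let $M$ be a closed symplectic orbifold of dimension $2n$.

The orbifold $M$ is a regular reduction of a closed Hamiltonian $K$ manifold if
and only if it has a $K$ presentation. It always has one for $K=U(n)$.

Suppose also that $M$ is a Hamiltonian $G$ space, and that the action lifts to
the presentation, commuting with $K$. Then $M$ is the reduction by $K$, as a
Hamiltonian $G$ space, of a closed Hamiltonian $G\times K$ manifold. For
$K=U(n)$, a presentation with such a lift always exists.
\end{theorem}

We deduce it from an extension theorem which has no regularity hypothesis.

\begin{theorem}\label{compactify}
Let $X$ be a Hamiltonian $G\times K$ manifold, and let $\Phi:X\to\fk^*$ be the
moment map for $K$. Let $C\subset\fk^*$ be a compact invariant set. Assume
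either that $\Phi$ is proper, or that $C=\{0\}$ and $\Phi^{-1}(0)$ is compact.

Then there is a closed Hamiltonian $G\times K$ manifold $N$, with $K$ moment map
$\Phi_N$, and an isomorphism from a neighborhood of $\Phi^{-1}(C)$ onto a
neighborhood of $\Phi_N^{-1}(C)$.
\end{theorem}

\begin{remark}
In section~\ref{toric} we show that a symplectic toric orbifold of dimension
$2n\le6$ is a reduction of a symplectic toric manifold by a torus of dimension
$n$. In each dimension $2n\geq8$, no bound on the dimension of the torus exists.
\end{remark}

\begin{remark}
These are existence theorems, and their scope is more modest than that of a
classification such as \cite{LT}. The construction gives no control over the
fixed points of $N$. In particular, it does not settle the question of whether a
Hamiltonian circle action with isolated fixed points forces the hard Lefschetz
property.
\end{remark}

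\noindent{\sc Attributions}

The cut in section~\ref{cut} is the nonabelian cut of Woodward \cite{W} and
Meinrenken \cite{Me}; see also \cite{MT}. Weighted blow-ups of symplectic
orbifolds go back to Godinho \cite{Go}. Symplectic resolutions of several classes
of orbifolds were constructed in \cite{NP,C,MR}, and our induction on the orders
of the structure groups follows Niederkr\"uger and Pasquotto \cite{NP}. The idea
of making stabilizers abelian by blowing up, and of recording them with line
bundles, comes from algebraic geometry \cite{RY,B}. We prove
proposition~\ref{resolve} because we need an equivariant resolution that leaves
prescribed levels of the moment map unchanged. We claim no priority for the
existence of symplectic resolutions.

\section{Presentations of orbifolds}

This section collects our conventions and treats the noncompact version of
theorem~\ref{main}.

We use orbifolds and group actions on them as in \cite{Sa,LT}. Each point $y$ has
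a chart $(\tilde U,\Gamma_y)$ centered at $y$, on which the structure group
$\Gamma_y$ acts linearly and effectively. The point is {\em singular} if
$\Gamma_y$ is nontrivial. Bundles are orbifold bundles. A {\em suborbifold} is a
closed subset whose preimage in every chart is a submanifold; its components may
have different dimensions. Moment maps are equivariant and satisfy
$\iota(\xi)\omega=-d\langle\Phi,\xi\rangle$. We write $S^1=\R/\Z$, so that the
action $z\mapsto e^{2\pi is}z$ on $\C$ has moment map $\pi|z|^2$.

A principal $K$ bundle determines a homomorphism $\Gamma_y\to K$ at each point,
up to conjugacy. The total space is a manifold exactly when all of these
homomorphisms are injective. This has two immediate consequences.

\begin{lemma}\label{frame}
A Hamiltonian $G$ orbifold of dimension $2n$ has a $U(n)$ presentation to which
the action of $G$ lifts.
\end{lemma}

\begin{proof}
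Choose a $G$ invariant compatible almost complex structure and take the bundle of
unitary frames. Each $\Gamma_y$ acts faithfully on the tangent space of its
chart, and $G$ acts on frames by differentiation.
\end{proof}

\begin{lemma}\label{torus}
An orbifold has a $T^k$ presentation if and only if it carries $k$ complex line
bundles such that every structure group acts faithfully on the fiber of their
sum. This holds for every regular reduction of a Hamiltonian $T^k$ manifold.
\end{lemma}

\begin{proof}
A principal $T^k$ bundle amounts to $k$ Hermitian line bundles. The zero level of
the moment map is a presentation of a regular reduction.
\end{proof}

The next lemma is minimal coupling.

\begin{lemma}\label{coupling}
Let $(M,\omega)$ be a closed Hamiltonian $G$ orbifold with moment map $\phi$, and
let $p:P\to M$ be a $K$ presentation with a commuting lift of the action of $G$.
Then there is a Hamiltonian $G\times K$ manifold $X$ such that $0$ is a regular
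value of the $K$ moment map, the zero level is $P$, and the reduced space is
$(M,\omega,\phi)$.
\end{lemma}

\begin{proof}
An invariant metric on $P$ gives a $G$ invariant connection form
$\theta\in\Omega^1(P;\fk)$. Let $\mu$ be the projection of $P\times\fk^*$ to
$\fk^*$, and consider the closed invariant form
$$p^*\omega+d\langle\mu,\theta\rangle .$$
Along $\mu=0$ it equals $p^*\omega+\langle d\mu\wedge\theta\rangle$, which is
nondegenerate. Since $P$ is compact, the form is symplectic on $X=P\times B$ for
a small invariant ball $B\subset\fk^*$. The moment map for $K$ is $\mu$. The
component of the moment map for $\eta\in\fg$ is
$p^*\langle\phi,\eta\rangle+\langle\mu,\theta(\eta_P)\rangle$. Setting $\mu=0$
gives the claim.
\end{proof}

\section{Blowing up}\label{blow}

Here we describe the one surgery that we shall use to remove singularities, and
compute its effect on structure groups. In this section and the next, $L$ is a
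compact Lie group and $(Y,\omega)$ is a closed Hamiltonian $L$ orbifold with
moment map $\Psi$.

\begin{definition}
A {\em marking} of $Y$ of length $k\geq0$ is a list of $k$ Hermitian line bundles
on $Y$, each $L$ equivariant. The action on their fibers gives homomorphisms
$\psi_y:\Gamma_y\to U(1)^k$. We denote the kernel of $\psi_y$ by $\Gamma_y^0$.
\end{definition}

Line bundles are equivariantly trivial on small charts. Hence, if $u$ is a point
of a small chart centered at $y$, then $\Gamma_u$ is the stabilizer of $u$ in
$\Gamma_y$, and $\psi_u$ is the restriction of $\psi_y$.

\begin{definition}
A {\em center} for a marked orbifold $Y$ consists of the following data.
\begin{enumerate}
\item An $L$ invariant symplectic suborbifold $F$ of positive codimension, with
an $L$ invariant compatible complex structure on its symplectic normal bundle
$\nu$.
\item An $L$ invariant positive definite Hermitian endomorphism $A$ of $\nu$.
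\item A vector $b\in\R^k$.
\end{enumerate}
We require that for each $y\in F$ there is an element $\gamma_y\in\Gamma_y$ which
fixes the preimage of $F$ in the chart pointwise, acts on $\nu_y$ as
$e^{2\pi iA_y}$, and satisfies $\psi_y(\gamma_y)=e^{2\pi ib}$.
\end{definition}

The eigenvalues of $A$ are rational, and so they are locally constant. Since $A$
commutes with $\Gamma_y$, the element $\gamma_y$ is central. The compact group
$$\hat\Gamma_y=(\Gamma_y\times\R)/\langle(\gamma_y^{-1},1)\rangle$$
acts on $\nu_y$ by $(g,s)\cdot v=g\,e^{2\pi isA}v$. The flow $e^{2\pi isA}$ is a
circle action on the total space of $\nu$, because its time one map acts in each
chart as an element of the structure group.

\begin{lemma}\label{normal}
Given a center, a neighborhood of $F$ is $L$ equivariantly symplectomorphic to a
neighborhood of the zero section of $\nu$, with a symplectic form for which this
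circle action has moment map $f(v)=\pi\langle Av,v\rangle$.
\end{lemma}

\begin{proof}
Choose an $L$ invariant unitary connection on $\nu$ that preserves the
eigenbundles of $A$. Define a one-form on the total space by
$\beta_v(w)=\frac12\omega(v,w^{\rm vert})$. Let $\sigma$ be the sum of $d\beta$
and the pull-back of $\omega|_F$. Both $L$ and the circle preserve $\beta$, and
the value of $\beta$ on the generator of the circle is $f$. So $f$ is a moment
map for $\sigma$.

The exponential map of an invariant metric in which $\nu$ is orthogonal to $F$
identifies a neighborhood of the zero section with a neighborhood of $F$. Under
this identification $\sigma$ and $\omega$ agree at the points of $F$. Moser's
argument, using the radial homotopy operator, now gives the symplectomorphism. It
applies to orbifolds because it commutes with changes of chart, and for the same
reason it commutes with $L$.
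\end{proof}

\begin{lemma}\label{blowup}
Fix a center and a neighborhood $\mathcal U$ of $F$. There is a closed
Hamiltonian $L$ orbifold $Y'$, with a marking of length $k+1$ and an invariant
suborbifold $E$, which has the following properties.
\begin{enumerate}
\item The complement of $E$ is isomorphic to the complement in $Y$ of a compact
invariant neighborhood of $F$ contained in $\mathcal U$. There, the first $k$
line bundles are the given ones and the last one is trivial.
\item The moment map of $Y'$ sends $E$ into $\Psi(\mathcal U)$.
\item For each $y'\in E$ there are $y\in F$ and $0\neq v\in\nu_y$ such that
$\Gamma_{y'}$ is the stabilizer of $v$ in $\hat\Gamma_y$, and
$$\Gamma^0_{y'}=\{g\in\Gamma_y^0 \mid gv=v\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Use lemma~\ref{normal} to identify a tube $W=\{f<2\epsilon\}$ with a subset of
$\mathcal U$. Let the circle act on $W\times\C$ by
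$s\cdot(w,z)=(e^{2\pi isA}w,e^{-2\pi is}z)$, and reduce at the regular level
$$f(w)-\pi|z|^2=\epsilon .$$
Over a chart of $F$ centered at $y$, the reduced space is the quotient of this
level set by $\hat\Gamma_y$. Let $E$ be the locus $z=0$. Taking $z$ real and
positive identifies the complement of $E$ with $\{\epsilon<f<2\epsilon\}$, as a
symplectic orbifold. Gluing to the complement of $\{f\le\epsilon\}$ in $Y$
defines $Y'$. This is a symplectic cut \cite{L}. The complement of $E$ is dense,
so the structure groups of $Y'$ act effectively.

Since $f$ is $L$ invariant, the circle commutes with $L$ and preserves $\Psi$.
Thus the action and the moment map descend to $Y'$. This proves (2), and the
description of $\Gamma_{y'}$ is immediate.

It remains to construct the marking. By radial parallel transport for an
invariant connection, identify each of the $k$ given line bundles over $W$ with
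the pull-back of its restriction to $F$. Let $(g,s)$ act on the fibers by
$\psi_y(g)e^{2\pi isb}$. This is well defined on $\hat\Gamma_y$, because
$\psi_y(\gamma_y)=e^{2\pi ib}$. We obtain $k$ equivariant line bundles on the
reduced space, and they agree with the given ones away from $E$. For the last
line bundle, take the one associated with the character
$(g,s)\mapsto e^{-2\pi is}$. The section $z/|z|$ trivializes it away from $E$, so
it extends to $Y'$.

An element of $\Gamma_{y'}$ acts trivially on the last line bundle exactly when
it has a representative $(g,0)$. It then acts on the other $k$ by $\psi_y(g)$.
This gives the formula for $\Gamma_{y'}^0$.
\end{proof}

\begin{lemma}\label{order}
In lemma~\ref{blowup}(3), suppose that $\Gamma_y$ is abelian and that the
eigenvalues of $A_y$ are less than $1$. Then $|\Gamma_{y'}|<|\Gamma_y|$.
\end{lemma}

\begin{proof}
Diagonalize $\Gamma_y$ and $A_y$ simultaneously, and choose a coordinate in which
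$v$ is nonzero. The group $\hat\Gamma_y$ acts on this coordinate by a character
$$\chi(g,s)=\chi_0(g)e^{2\pi isa},$$
where $0<a<1$ is an eigenvalue of $A_y$. The stabilizer of $v$ lies in the kernel
of $\chi$. Now $\hat\Gamma_y$ is a union of circles of total length $|\Gamma_y|$,
since $\Gamma_y\times[0,1)$ is a fundamental domain. The map $\chi$ is a covering
of a circle of length one, and it multiplies lengths by $a$. Hence its kernel has
$a|\Gamma_y|$ elements.
\end{proof}

\section{Removing the singularities}

We now apply lemma~\ref{blowup} repeatedly, with two kinds of centers, to prove
the following result.

\begin{proposition}\label{resolve}
Let $D\subset\fl^*$ be a closed invariant set such that $\Psi^{-1}(D)$ contains
no singular point of $Y$. Then there is a closed Hamiltonian $L$ manifold $N$,
with moment map $\Psi_N$, and an isomorphism from a neighborhood of
$\Psi^{-1}(D)$ onto a neighborhood of $\Psi_N^{-1}(D)$.
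\end{proposition}

Call a blow-up {\em admissible} if $F$ consists of singular points and
$\mathcal U$ is the complement of $\Psi^{-1}(D)$. By parts (1) and (2) of
lemma~\ref{blowup}, an admissible blow-up changes neither the preimage of $D$ nor
its germ. So the hypothesis of the proposition persists, and it is enough to
reach a manifold by admissible blow-ups. We start with the empty marking.

\begin{lemma}\label{abelian}
After finitely many admissible blow-ups, every $\psi_y$ is injective.
\end{lemma}

\begin{proof}
Let $m$ be the largest order of a group $\Gamma_y^0$, and suppose that $m>1$. Let
$F$ be the set where this order is attained. It is $L$ invariant, because the
marking is equivariant.

In a small chart centered at $y$ we have $\Gamma_u^0=\Gamma_u\cap\Gamma_y^0$.
Therefore $F$ is closed, and for $y\in F$ its preimage in the chart is the fixed
subspace of $\Gamma_y^0$. This is a proper symplectic subspace. Thus $F$ is a
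symplectic suborbifold of positive codimension, and $\Gamma_y^0$ fixes no nonzero
vector of $\nu_y$.

Blow up $F$, with $A$ the identity, $\gamma_y=1$ and $b=0$. By
lemma~\ref{blowup}(3), each $\Gamma^0_{y'}$ with $y'\in E$ is a proper subgroup
of some $\Gamma^0_y$ with $y\in F$. The other points of $Y'$ come from
$Y\smallsetminus F$, and their groups $\Gamma^0$ are unchanged. So $m$ has
decreased.
\end{proof}

\begin{lemma}\label{smooth}
If every $\psi_y$ is injective, then finitely many admissible blow-ups turn $Y$
into a manifold.
\end{lemma}

\begin{proof}
All structure groups are abelian. Let $m$ be the largest of their orders, and
suppose that $m>1$. Consider the set
$$S=\{t\in U(1)^k \mid t\neq1,\ t\in\psi_y(\Gamma_y)
\text{ for some $y$ with }|\Gamma_y|=m\}.$$
It is nonempty, and it is finite because $t^m=1$ for $t\in S$. Pick $t\in S$,
write $t=e^{2\pi ib}$, and let
$$F=\{y\in Y\mid t\in\psi_y(\Gamma_y)\}.$$
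For $y\in F$, let $\gamma_y$ be the unique element of $\Gamma_y$ with
$\psi_y(\gamma_y)=t$. The set $F$ is closed and $L$ invariant. Its preimage in a
small chart centered at $y\in F$ is the fixed subspace of $\gamma_y$. So $F$ is a
symplectic suborbifold of positive codimension.

Choose an invariant compatible complex structure on $\nu$. The elements
$\gamma_y$ define an $L$ invariant unitary automorphism of $\nu$ which does not
have $1$ as an eigenvalue. We may therefore write this automorphism uniquely as
$e^{2\pi iA}$, where $A$ is Hermitian with eigenvalues in $(0,1)$. This defines a
center, which we blow up.

By lemma~\ref{blowup}(3), the new marking is again faithful at every point. By
lemma~\ref{order}, the structure groups along $E$ have order less than $m$. The
remaining points come from $Y\smallsetminus F$, and the last line bundle is
trivial there. So either the maximal order has dropped, or it is still $m$ and
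the new set $S$ is contained in $(S\smallsetminus\{t\})\times\{1\}$. In both
cases the pair $(m,|S|)$ has decreased lexicographically. The process ends with
$m=1$.
\end{proof}

Lemmas~\ref{abelian} and~\ref{smooth} together prove proposition~\ref{resolve}.

\section{Compactification}\label{cut}

In this section we prove theorem~\ref{compactify}. We cut $X$ down to a closed
orbifold whose singular points have moment values outside $C$, and then apply
proposition~\ref{resolve}.

Choose a maximal torus of $K$ and a closed Weyl chamber $\ft_+^*$, with simple
roots $\alpha_1,\dots,\alpha_r$. Let $q:\fk^*\to\ft_+^*$ send a point to the
dominant element of its coadjoint orbit. Let $\xi_1,\dots,\xi_r$ be positive
multiples of the fundamental coweights, in $\ft\cap[\fk,\fk]$, chosen so that
$\exp\xi_i=1$. Let $\xi_{r+1},\dots,\xi_s$ be a lattice basis of the center of
$\fk$ together with its negative. Define continuous invariant functions
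$$f_i=\langle q\circ\Phi,\xi_i\rangle:X\to\R .$$
Let $W_i$ be the open set where $\langle q\circ\Phi,\alpha_i^\vee\rangle>0$ if
$i\le r$, and let $W_i=X$ if $i>r$.

\begin{lemma}\label{thimm}
On $W_i$, the function $f_i$ is smooth and is the moment map of a circle action.
These circle actions commute with each other and with $G\times K$, and they
preserve the moment map of $G\times K$.
\end{lemma}

\begin{proof}
This is clear for $i>r$, where the circle is central in $K$. For $i\le r$, let
$H$ be the centralizer of $\xi_i$. If $\lambda$ is dominant and
$\langle\lambda,\alpha_i^\vee\rangle>0$, then its stabilizer lies in $H$. The
union $\Sigma$ of the $H$ orbits of these $\lambda$ is open in $\fh^*$, and it is
a slice: $K\times_H\Sigma$ is diffeomorphic to the open set
$K\cdot\Sigma\subset\fk^*$.

The invariant function $\langle q,\xi_i\rangle$ restricts to the linear function
$\xi_i$ on $\Sigma$. It is therefore smooth on $K\cdot\Sigma$, and its
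differential at $k\cdot\lambda$ is $\operatorname{Ad}_k\xi_i$. Since $f_i$ is $K$
invariant, its Hamiltonian flow preserves $\Phi$. At a point $x$ with
$\Phi(x)=k\cdot\lambda$, the flow is thus
$$x\mapsto\exp(\tau\operatorname{Ad}_k\xi_i)\cdot x ,$$
which has period one. The remaining claims follow from this formula, because the
$\xi_i$ commute, $\Phi$ is $G$ invariant, and the moment map of $G$ is $K$
invariant.
\end{proof}

Let $\mathcal C\subset\R^s$ be the set of $c$ such that $c_i>0$ for $i>r$, and
$c_i=\langle\mu,\xi_i\rangle$ for $i\le r$, for some strictly dominant $\mu$.
This is a nonempty open cone, all of whose elements have positive entries. For
$c\in\mathcal C$, put
$$\Delta(c)=\{\lambda\in\ft_+^*\mid\langle\lambda,\xi_i\rangle\le c_i
\text{ for all }i\}.$$
This polytope is compact, because $\langle\lambda,\xi_i\rangle\geq0$ for dominant
$\lambda$ and $i\le r$.

\begin{lemma}\label{walls}
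If $\lambda\in\Delta(c)$, $i\le r$ and $\langle\lambda,\xi_i\rangle=c_i$, then
$\langle\lambda,\alpha_i^\vee\rangle>0$.
\end{lemma}

\begin{proof}
Modulo the center, $\mu-\lambda=\sum_j\beta_j\alpha_j$ with $\beta_j\ge0$ and
$\beta_i=0$. Since $\langle\alpha_j,\alpha_i^\vee\rangle\le0$ for $j\ne i$, we
get $\langle\lambda,\alpha_i^\vee\rangle\ge\langle\mu,\alpha_i^\vee\rangle>0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{compactify}]
We first choose $c\in\mathcal C$ so that the set
$$X_c=\{x\in X\mid f_i(x)\le c_i\text{ for all }i\}$$
is compact, and so that $\langle q,\xi_i\rangle<c_i$ on $C$ for all $i$.

If $\Phi$ is proper, any sufficiently large multiple of a point of $\mathcal C$
will do. In the other case, let $B$ be a compact invariant neighborhood of
$\Phi^{-1}(0)$, and choose $\delta>0$ with $|\Phi|\ge\delta$ on its frontier.
Replace $X$ by the set of points of $B$ where $|\Phi|<\delta$. Then $\Phi$ is
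proper as a map to the open ball of radius $\delta$, and any sufficiently small
$c\in\mathcal C$ will do.

In either case we have an open set of choices. By Sard's theorem we may also
assume, for every $I\subset\{1,\dots,s\}$, that $(c_i)_{i\in I}$ is a regular
value of $(f_i)_{i\in I}$ on $\bigcap_{i\in I}W_i$.

For each $I$, consider the open set
$$V_I=\{x\in X\mid x\in W_i\text{ for }i\in I,\ \
f_j(x)<c_j\text{ for }j\notin I\}.$$
By lemma~\ref{thimm}, the torus $T^I$ acts on $V_I$. Let $Y_I$ be the reduction
of $V_I\times\C^I$ at the level
$$f_i(x)+\pi|z_i|^2=c_i\qquad(i\in I).$$
The stabilizer of a point $(x,z)$ of this level lies in $T^J$, where
$J=\{i\mid z_i=0\}$. It is finite by the choice of $c$. Hence $Y_I$ is a
Hamiltonian $G\times K$ orbifold. The choice of $c$ also shows that the points
with all $z_i\neq0$ are dense, and these points are not singular.

If $J\subset I$, then taking $z_i$ real and positive for $i\in I\smallsetminus J$
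identifies an open subset of $Y_J$ with the open subset of $Y_I$ where these
$z_i$ are nonzero. The identifications are isomorphisms, and they are compatible
with each other. Let $Y$ be the result of gluing.

For $x\in X_c$, set $I(x)=\{i\mid f_i(x)=c_i\}$. Lemma~\ref{walls} gives
$x\in V_{I(x)}$. So, as a topological space, $Y$ is obtained from $X_c$ by
collapsing each orbit $T^{I(x)}\cdot x$ to a point. This equivalence relation is
closed: if $x_n\to x$ and $I(x_n)=J$ for all $n$, then $J\subset I(x)$, and $T^J$
acts continuously near $x$. Therefore $Y$ is compact and Hausdorff.

We have constructed a closed Hamiltonian $G\times K$ orbifold $Y$. Its $K$ moment
map is induced by $\Phi$, so the preimage of $C$ is $\Phi^{-1}(C)$. This set lies
in the open manifold $Y_\emptyset=V_\emptyset$. Apply proposition~\ref{resolve}
with $L=G\times K$ and $D=\fg^*\times C$.
\end{proof}

\section{From presentations to reductions}

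We can now prove the main theorem and record some consequences.

\begin{proof}[Proof of theorem~\ref{main}]
If $M$ is a regular reduction of a Hamiltonian $K$ manifold, then the zero level
is a $K$ presentation.

Conversely, let $P$ be a $K$ presentation, with a lift of the action of $G$ if
one is given. Lemma~\ref{coupling} provides a Hamiltonian $G\times K$ manifold
$X$ with regular zero level $P$ and reduced space $M$. Since $P$ is compact,
theorem~\ref{compactify} applies with $C=\{0\}$. The resulting closed manifold
$N$ agrees with $X$ near its entire zero level, and so it has the same reduction.
The assertions about $U(n)$ follow from lemma~\ref{frame}.
\end{proof}

If $M$ is connected then so is $P$, and we may replace $N$ by the component that
contains $P$.

\begin{remark}
The proof uses only the manifold $P$ and the pull-back of $\omega$. It therefore
also applies to orbifolds whose structure groups act ineffectively. By a theorem
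of Pardon \cite{P}, every compact orbifold in this wider sense carries a complex
vector bundle on whose fibers the structure groups act faithfully. It then has a
$U(k)$ presentation for some $k$. With this wider meaning of the word, closed
symplectic orbifolds are exactly the regular reductions of closed Hamiltonian
manifolds.
\end{remark}

\begin{remark}
Suppose that $G$ and $M$ are connected. Then the moment polytope of $M$ consists
of the dominant $\lambda$ for which $(\lambda,0)$ lies in the moment polytope of
$N$. The convexity theorems for closed orbifolds \cite{LT,LMTW} thus follow
directly from Kirwan's theorem for closed manifolds \cite{Ki}.
\end{remark}

Theorem~\ref{compactify} also applies to singular spaces whose usual construction
is infinite dimensional.

\begin{corollary}
For every closed oriented surface $\Sigma$, the moduli space
$\operatorname{Hom}(\pi_1\Sigma,K)/K$ is the reduced space at $0$, in general
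singular, of a closed Hamiltonian $K$ manifold.
\end{corollary}

\begin{proof}
Let $g$ be the genus, and let $\Pi:K^{2g}\to K$ be the product of commutators.
Identify $\fk$ with $\fk^*$ by an invariant inner product. For a small ball
$B\subset\fk$ about the origin, $\Pi^{-1}(\exp B)$ is a Hamiltonian $K$ manifold
with moment map $\log\Pi$, and its reduced space at $0$ is the moduli space
\cite{J,AMM}. The zero level $\Pi^{-1}(1)$ is compact.
\end{proof}

\section{Toric orbifolds}\label{toric}

We close by making theorem~\ref{main} explicit for the spaces classified in
\cite{LT}. That a toric orbifold is a reduction of {\em some} closed toric space
is not the issue here; see \cite{MP} for a refined statement of that kind. We ask
how small the reducing torus can be when the space is required to be smooth.

Let $(M,\omega,T)$ be a symplectic toric orbifold of dimension $2n$, and let
$\ell\subset\ft$ be the lattice of $T$. Let its polytope have $d$ facets, with
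primitive inward normals $y_i\in\ell$ and labels $m_i$, and put $x_i=m_iy_i$. For
a vertex $v$, let $I(v)$ be the set of facets through $v$.

\begin{theorem}\label{toricthm}
For an integer $k\ge0$, the following are equivalent.
\begin{enumerate}
\item $(M,\omega)$ is a regular reduction of a closed Hamiltonian $T^k$ manifold.
\item There are $a_1,\dots,a_d\in\Z^k$ such that, for each vertex $v$, the
vectors $(x_i,a_i)$ with $i\in I(v)$ are part of a basis of $\ell\oplus\Z^k$.
\item $(M,\omega,T)$ is a regular reduction of a closed symplectic toric manifold
by a subtorus of dimension $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varpi:T^d\to T$ be the homomorphism defined by $e_i\mapsto x_i$, and let
$R$ be its kernel. By \cite{LT}, $M=Z/R$, where $Z\subset\C^d$ is a level of the
moment map of $R$. The structure group over a vertex $v$ is $R\cap T^{I(v)}$, and
every structure group is a subgroup of one of these.

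Vectors $a_i\in\Z^k$ define a homomorphism $a:T^d\to T^k$. Condition (2) says
that $(\varpi,a)$ is injective on each $T^{I(v)}$. Equivalently, $a$ is injective
on every structure group.

Assume (1), and take $k$ line bundles as in lemma~\ref{torus}. They are $R$
equivariant line bundles on $Z$. Now $Z$ is homotopy equivalent to the complement
in $\C^d$ of a union of coordinate subspaces of complex codimension at least two
\cite{BP}, so it is $2$-connected. Hence
$$H^2_R(Z;\Z)=H^2(BR;\Z)=\operatorname{Hom}(R,U(1)).$$
The equivariant Chern class of each line bundle is thus a character of $R$.
Restricting to an orbit shows that each structure group acts on the fiber by this
character. Extend the $k$ characters to a homomorphism $a:T^d\to T^k$. It is
injective on every structure group, which proves (2).

Assume (2). Then $R$ acts freely on $Z\times T^k$ by $\rho\cdot(z,u)=(\rho
z,a(\rho)u)$, and the quotient $P$ is a $T^k$ presentation of $M$. The group
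$T^d\times T^k$ acts on $P$ through the surjection
$$T^d\times T^k\to T\times T^k,\qquad (t,u)\mapsto(\varpi(t),a(t)^{-1}u).$$
This lifts the action of $T$ to $P$, and $T\times T^k$ acts freely on a dense
open subset of $P$. Theorem~\ref{main} gives a closed connected Hamiltonian
$T\times T^k$ manifold of dimension $2(n+k)$ whose reduction is $(M,\omega,T)$.
The action is effective, because it is effective on $P$. This proves (3).

Finally, (3) clearly implies (1).
\end{proof}

Let $k(M)$ be the least $k$ for which these conditions hold.

\begin{corollary}
If $n\le3$, then $k(M)\le n$, with equality when all labels are even. For each
$n\ge4$, the number $k(M)$ is unbounded.
\end{corollary}

\begin{proof}
For $n\le3$, the facets can be colored with $n+1$ colors so that facets which
meet have different colors. This is obvious for $n\le2$, and for $n=3$ it is the
four color theorem. As in \cite{DJ}, assign the vectors
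$e_1,\dots,e_n,e_1+\dots+e_n\in\Z^n$ to the colors. Any $n$ of these form a
basis, so condition (2) holds with $k=n$.

Now let $n$ be arbitrary, and suppose that all labels are even. Then every $x_i$
vanishes modulo $2$, so condition (2) forces the vectors $a_i$ with $i\in I(v)$
to be linearly independent modulo $2$. In particular, $k(M)\ge n$.

For $n\ge4$ and any $d>n$, the polar of a rational cyclic polytope is a rational
simple $n$ dimensional polytope with $d$ facets, any two of which meet. Label
every facet with $2$. By \cite{LT}, this defines a symplectic toric orbifold $M$.
The vectors $a_i$ must be nonzero and distinct modulo $2$, and so $2^{k(M)}>d$.
\end{proof}

\end{document}
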